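\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\SCH}{\operatorname{SCH}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}

\title[Internal size and cardinality]{A direct comparison of internal size and cardinality in $\mu$-abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lieberman, Rosick\'y, and Vasey showed, from an instance of the singular cardinal hypothesis, that the internal size of a big enough model in a $\mu$-abstract elementary class is its cardinality, except that it may drop by one step at the successor of a cardinal of cofinality less than $\mu$. We give a short proof of this theorem from the axioms. It uses a single directed system, built in ZFC, and treats regular and singular cardinals alike. We also draw consequences for the existence spectrum, and give two examples marking their limits.
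\end{abstract}

\maketitle

\section{Introduction}

The $\mu$-abstract elementary classes ($\mu$-AECs) of \cite{BGLRV} can be viewed both as classes of structures and as accessible categories, and each view supplies a measure of a model $M$. The first gives the cardinality $|UM|$ of its universe. The second gives its \emph{presentability rank} $r_{\K}(M)$ and, on passing to the predecessor, its \emph{internal size} $|M|_{\K}$. In an AEC the two measures agree above the L\"owenheim-Skolem-Tarski number \cite[4.3]{Lie}. For uncountable $\mu$ they need not: the internal size of an infinite-dimensional Hilbert space is its dimension.

The main theorem of Lieberman, Rosick\'y, and Vasey on this discrepancy is \cite[4.13]{LRV}. Suppose that $\lambda = |UM| > \LS(\K)$, and assume a local form $\SCH_{\mu,\lambda}$ of the singular cardinal hypothesis. Then $r_{\K}(M) = \lambda^+$, unless $\lambda = \lambda_0^+$ with $\cf(\lambda_0) < \mu$, in which case $|M|_{\K}$ is $\lambda_0$ or $\lambda$. Our purpose is to give a simpler proof of exactly this statement (Theorem \ref{main}).

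The proof in \cite{LRV} tests $\kappa$-presentability against the system of submodels of cardinality less than $\kappa$. To ensure that this system is $\kappa$-directed, $\kappa$ is taken to be regular and \emph{$\mu$-closed}: $\theta^{<\mu} < \kappa$ whenever $\theta < \kappa$. Much of the work then goes into finding enough such $\kappa$. The argument requires:
\begin{enumerate}
\item A computation of cardinal powers, and a characterization of the $\mu$-closed cardinals in terms of SCH \cite[2.6, 2.7]{LRV}.
\item An auxiliary notion of closed model, and a separate analysis of presentability at $\LS(\K)^+$ \cite[4.7--4.10]{LRV}.
\item An approximation from below by regular $\mu$-closed cardinals, carried out once for singular $\lambda$ and again for $\lambda_0$ \cite[4.11(3), 4.13(2)]{LRV}.
\end{enumerate}
The later account of the rank bounds in \cite[\S2]{LRV2} is briefer, but it too passes to a regular $\mu$-closed cardinal and then quotes \cite[4.8, 4.9]{LRV}.

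We dispense with all three steps by changing the system. We use the submodels of cardinality \emph{at most $\nu^{<\mu}$ for some $\nu < \kappa$}. These may have cardinality $\kappa$ or more, but they form a $\kappa$-directed system for \emph{every} regular $\kappa > \LS(\K)$. Thus there is no need to look for a suitable $\kappa$: we take the rank of $M$ itself, and obtain in ZFC a cardinal $\nu < r_{\K}(M)$ with $\lambda \le \nu^{<\mu}$ (Theorem \ref{zfc}). The set-theoretic hypothesis is then applied once, to this $\nu$ (Lemma \ref{arith}), and both clauses of the theorem follow together.

The other ingredients are not new. The upper bound on the rank is proven in the usual way, and the device of factoring the identity through a system of submodels is the one used in \cite[4.8]{LRV}; see also \cite[4.1, 4.2]{BGLRV}. Beke and Rosick\'y work at the rank itself in \cite[2.3(5), 4.2]{BR}, assuming GCH or directed colimits. The inequality we obtain is a slight sharpening of \cite[4.12]{LRV}, which is deduced there from the machinery of closed models.

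The proof of the main theorem is complete by the end of Section \ref{pres-sec} and quotes no earlier result. The remaining sections are supplementary. In Section \ref{inter-sec}, the same two steps yield the other principal conclusion of \cite{LRV}: under SCH, a $\mu$-AEC with intersections and arbitrarily large models is \emph{LS-accessible}, that is, it has models of every large enough internal size. Section \ref{ex-sec} shows that intersections are needed for this. The example answers negatively the question, raised in \cite{BR}, of whether all large accessible categories are LS-accessible; we have not seen it recorded elsewhere.

Only elementary cardinal arithmetic and the notion of a colimit are presupposed. Background on accessible categories may be found in \cite{AR}.

\section{Set-theoretic preliminaries}\label{set-sec}

Throughout, $\mu$ is a regular cardinal, and $\nu^{<\mu}$ is the number of sequences from $\nu$ of length less than $\mu$. We use the standard identity
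$$(\nu^{<\mu})^{<\mu} = \nu^{<\mu} \qquad (\nu \ge \mu).$$
It holds because, by regularity of $\mu$, a sequence of fewer than $\mu$ such sequences is determined by its length and a subset of $\mu \times \mu \times \nu$ of cardinality less than $\mu$.

\begin{defin}[{\cite[2.2]{LRV}}]
A cardinal $\sigma \ge \mu$ is \emph{almost $\mu$-closed} when $\theta < \sigma$ implies $\theta^{<\mu} \le \sigma$. For $\lambda > \mu$, the hypothesis $\SCH_{\mu,\lambda}$ asserts that such cardinals are unbounded among the cardinals below $\lambda$: for each cardinal $\theta < \lambda$ there is an almost $\mu$-closed $\sigma$ with $\theta \le \sigma < \lambda$.
\end{defin}

Under GCH every $\sigma \ge \mu$ is almost $\mu$-closed, so $\SCH_{\mu,\lambda}$ holds for all $\lambda > \mu$. We need just one consequence of the hypothesis:

\begin{lem}\label{arith}
Assume $\SCH_{\mu,\lambda}$. If $\mu \le \nu < \lambda \le \nu^{<\mu}$, then $\lambda = \nu^+$ and $\cf(\nu) < \mu$.
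\end{lem}
\begin{proof}
No $\sigma$ with $\nu < \sigma < \lambda$ is almost $\mu$-closed, since $\nu^{<\mu} > \sigma$. By $\SCH_{\mu,\lambda}$, then, $\nu$ is the largest cardinal below $\lambda$ and is almost $\mu$-closed. If $\cf(\nu) \ge \mu$, every sequence from $\nu$ of length less than $\mu$ is bounded, so $\nu^{<\mu} \le \sum_{\alpha < \nu} |\alpha|^{<\mu} \le \nu < \lambda$, a contradiction.
\end{proof}

\section{Presentability and cardinality in $\mu$-AECs}\label{pres-sec}

We first fix the terminology.

\begin{defin}[{\cite[2.2]{BGLRV}}]
Let $\tau$ be a vocabulary whose arities are less than $\mu$. Let $\K$ be a class of $\tau$-structures with a partial order $\lea$ refining the substructure relation, both invariant under isomorphism. When $M \lea N$, we call $M$ a \emph{submodel} of $N$. The class $\K$ is a \emph{$\mu$-AEC} provided that:
\begin{enumerate}
\item (Coherence) If $M_0 \subseteq M_1$ are both submodels of $N$, then $M_0 \lea M_1$.
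\item (Chain axioms) The union of a $\mu$-directed system in $(\K, \lea)$ belongs to $\K$ and is the least upper bound of the system.
\item (LST axiom) For some cardinal $\chi = \chi^{<\mu} \ge |\tau| + \mu$, every subset $A$ of a model lies in a submodel of cardinality at most $|A|^{<\mu} + \chi$. The least such $\chi$ is denoted $\LS(\K)$.
\end{enumerate}
\end{defin}

The morphisms $M \to N$ of $\K$ are the isomorphisms from $M$ onto submodels of $N$. Any $\mu$-directed diagram in $\K$ is isomorphic to a system of inclusions, and by the chain axioms the colimit of such a system is its union.

For $\kappa$ regular, $M$ is \emph{$\kappa$-presentable} if each morphism from $M$ to the colimit of a $\kappa$-directed diagram factors, essentially uniquely, through one of the colimit maps. Here uniqueness is automatic, since all morphisms are injective. The \emph{presentability rank} $r_{\K}(M)$ is the least such $\kappa$, and $M$ is then $\kappa'$-presentable for every regular $\kappa' \ge r_{\K}(M)$. The \emph{internal size} $|M|_{\K}$ is the predecessor of $r_{\K}(M)$ if there is one, and $r_{\K}(M)$ otherwise.

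The following holds in ZFC:

\begin{thm}\label{zfc}
Let $\K$ be a $\mu$-AEC, and let $M \in \K$ have cardinality $\lambda > \LS(\K)$. There is a cardinal $\nu \ge \mu$ such that
$$\nu < r_{\K}(M) \le \lambda^+ \qquad \text{and} \qquad \lambda \le \nu^{<\mu}.$$
\end{thm}
\begin{proof}
Let $f$ be a morphism from $M$ to a $\lambda^+$-directed union $\bigcup_{i \in I} N_i$. Its image has $\lambda$ elements, so it is contained in some $N_i$, and $f[M] \lea N_i$ by coherence. Thus $r_{\K}(M) \le \lambda^+$.

Now let $\kappa := \max(r_{\K}(M), \LS(\K)^+)$. Call $A \subseteq UM$ \emph{small} if $|A| \le \nu^{<\mu}$ for some $\nu$ with $\LS(\K) \le \nu < \kappa$. Then:
\begin{itemize}
\item A union of fewer than $\kappa$ small sets is small. Indeed, as $\kappa$ is regular, a single $\nu < \kappa$ works for all the sets and also bounds their number, so the union has cardinality at most $\nu \cdot \nu^{<\mu} = \nu^{<\mu}$.
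\item Every small set lies in a small submodel of $M$. This is the LST axiom, since $(\nu^{<\mu})^{<\mu} + \LS(\K) = \nu^{<\mu}$.
\end{itemize}
Hence, by coherence, the small submodels of $M$ form a $\kappa$-directed system with union $M$. The identity of $M$ factors through the inclusion of one of them, so $M$ is itself small: $\lambda \le \nu^{<\mu}$ for some $\nu < \kappa$. As $\LS(\K)^{<\mu} = \LS(\K) < \lambda$, we have $\LS(\K)^+ \le \nu < \kappa$, and so $\kappa = r_{\K}(M)$.
\end{proof}

The main theorem follows at once:

\begin{thm}[{\cite[4.13]{LRV}}]\label{main}
Let $\K$ be a $\mu$-AEC, and let $M \in \K$ have cardinality $\lambda > \LS(\K)$. Suppose that $\SCH_{\mu,\lambda}$ holds, as it does under GCH.
\begin{enumerate}
\item If $\lambda$ is not of the form $\lambda_0^+$ with $\cf(\lambda_0) < \mu$, then $r_{\K}(M) = \lambda^+$, and hence $|M|_{\K} = \lambda$.
\item If $\lambda$ is of this form, then $|M|_{\K} \in \{\lambda_0, \lambda\}$.
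\end{enumerate}
\end{thm}
\begin{proof}
Take $\nu$ from Theorem \ref{zfc}, so $\nu < r_{\K}(M) \le \lambda^+$. If $\nu = \lambda$, then $r_{\K}(M) = \lambda^+$ and we are done. Otherwise $\nu < \lambda \le \nu^{<\mu}$, and Lemma \ref{arith} gives $\lambda = \nu^+$ and $\cf(\nu) < \mu$. We are then in case (2) with $\lambda_0 = \nu$, and $r_{\K}(M)$ is $\lambda_0^+$ or $\lambda^+$.
\end{proof}

\begin{remark}
It matters that a small set is allowed to have cardinality $\kappa$ or more. A Hilbert space of dimension $\beth_\omega$ has rank $\kappa = \beth_\omega^+$ (see \cite[6.3]{LRV}). Its closed subspaces of cardinality less than $\kappa$ are not even $\aleph_1$-directed, since countably many of them generate the whole space, which has cardinality $\beth_\omega^{\aleph_0} \ge \kappa$.
\end{remark}

\begin{remark}
For $|UM| > \LS(\K)$, two more results of \cite{LRV} can be read off from Theorem \ref{zfc}. Since $\nu \le |M|_{\K}$, we have $|M|_{\K} \le |UM| \le |M|_{\K}^{<\mu}$, as in \cite[4.12]{LRV}. Moreover $r_{\K}(M)$ is never a $\mu$-closed limit cardinal, since $\nu < r_{\K}(M) \le (\nu^{<\mu})^+$; compare \cite[3.11]{LRV}.
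\end{remark}

\section{Intersections and LS-accessibility}\label{inter-sec}

A $\mu$-AEC $\K$ \emph{admits intersections} if, whenever $N \in \K$ and $A \subseteq UN$, the intersection $\cl^N(A)$ of all submodels of $N$ containing $A$ is again a submodel of $N$. In such a class the rank is bounded in terms of the number of generators. This is \cite[4.5, 5.3]{LRV}; we include the argument.

\begin{lem}\label{gen}
Let $\K$ be a $\mu$-AEC admitting intersections, and let $\kappa \ge \mu$ be regular. If $N \in \K$, $A \subseteq UN$, and $|A| < \kappa$, then $M := \cl^N(A)$ is $\kappa$-presentable.
\end{lem}
\begin{proof}
Let $f$ be a morphism from $M$ to a $\kappa$-directed union $N' = \bigcup_{i \in I} N_i$, and pick $i$ with $f[A] \subseteq UN_i$. By coherence, $P := \cl^{N'}(f[A])$ is a submodel of both $f[M]$ and $N_i$. Then $f^{-1}[P] \lea M \lea N$ and $f^{-1}[P]$ contains $A$, so $f^{-1}[P] = M$. Thus $f[M] = P \lea N_i$.
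\end{proof}

\begin{thm}\label{exist}
Let $\K$ be a $\mu$-AEC admitting intersections and let $\lambda > \LS(\K)$. Suppose that some $N \in \K$ satisfies $|UN| > \nu^{<\mu}$ for all $\nu < \lambda$. If $\lambda$ is regular or $\SCH_{\mu,\lambda}$ holds, then $\K$ has a model of rank $\lambda^+$, hence of internal size $\lambda$.
\end{thm}
\begin{proof}
By the LST axiom, $N$ is not the closure of fewer than $\lambda$ elements. We may therefore choose, for $i < \lambda$, an element $a_i$ of $N$ outside $M_i := \cl^N(\{a_j : j < i\})$. Let $M := \cl^N(\{a_i : i < \lambda\})$. By Lemma \ref{gen}, $r_{\K}(M) \le \lambda^+$. Suppose for a contradiction that $r_{\K}(M) \le \lambda$.

If $\lambda$ is regular, the $M_i$ form a $\lambda$-directed system, whose union is a submodel of $N$ and so equals $M$. Factoring the identity gives $M = M_i$ for some $i$, which is absurd as $a_i \notin UM_i$. If $\lambda$ is singular, Theorem \ref{zfc} gives $\nu \ge \mu$ with $\nu < \lambda \le |UM| \le \nu^{<\mu}$, and Lemma \ref{arith} makes $\lambda$ a successor, which is again absurd.
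\end{proof}

In particular, if $\K$ admits intersections and has arbitrarily large models, and every large enough cardinal is almost $\mu$-closed, then $\K$ is LS-accessible. This is \cite[5.9]{LRV}.

\begin{remark}\label{local-rmk}
The local statement \cite[5.8]{LRV} assumes $\SCH_{\mu,\lambda}$ and $|UN| \ge \lambda^+$. By Lemma \ref{arith}, these imply our hypothesis on $N$ unless $\lambda = \nu^+$ with $\cf(\nu) < \mu$ and $\nu^{<\mu} > \lambda$. This case does not arise under GCH. When it does arise, $|UN| \ge \lambda^+$ may not suffice: see Example \ref{bounded-ex}.
\end{remark}

\section{Examples}\label{ex-sec}

Hilbert spaces show that both values in Theorem \ref{main}(2) can occur \cite[6.3]{LRV}. In the next example the lower value never does, and as a result the conclusion of Theorem \ref{exist} fails. It is a variant of \cite[4.8]{BR}, with a surjection in place of the bijection used there.

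\begin{example}\label{gap-ex}
Let $\tau$ consist of unary function symbols $p_n$, $n < \omega$. Let $\K$ be the class of $\tau$-structures $M$ for which $x \mapsto \langle p_n(x) : n < \omega \rangle$ maps $UM$ onto ${}^{\omega}UM$, ordered by substructure. This is an $\aleph_1$-AEC with $\LS(\K) = 2^{\aleph_0}$: for the LST axiom, close under the $p_n$ and a section of the surjection. In particular it is an accessible category \cite[4.3]{BGLRV}.

Given any $\tau$-structure $B$, let $F(B)$ be the set of well-founded terms built from the elements of $B$ with one new $\omega$-ary symbol $s$. Extend the $p_n$ from $B$ to $F(B)$ by $p_n(s(t_0, t_1, \ldots)) := t_n$. Then $B \subseteq F(B) \in \K$, so $\K$ has arbitrarily large models.

Suppose that $M \in \K$ is $\kappa$-presentable, with $\kappa$ regular and uncountable. A term mentions only countably many elements of $M$, so $F(M)$ is the $\kappa$-directed union of the $F(B)$, where $B$ ranges over the $\tau$-substructures of $M$ of cardinality less than $\kappa$. The inclusion $M \to F(M)$ factors through some $F(B)$. Since $M \cap F(B) = B$, we get $|UM| < \kappa$. Conversely, if $|UM| < \kappa$ then $M$ is $\kappa$-presentable, as in the first paragraph of the proof of Theorem \ref{zfc}.

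Thus $|M|_{\K} = |UM| + \aleph_0$ for all $M \in \K$. But $|UM|^{\aleph_0} = |UM|$, so by K\"onig's theorem no uncountable cardinal of cofinality $\aleph_0$ is an internal size. Hence $\K$ is not LS-accessible.
\end{example}

\begin{remark}
The same computation applies if all homomorphisms are taken as morphisms, and the category then has products. This conflicts with \cite[4.7(2)]{BR}. The argument sketched there needs a weak left adjoint to preserve $\kappa$-presentability for all large enough $\kappa$, and the construction $F$ does not.
\end{remark}

Finally, we justify the last sentence of Remark \ref{local-rmk}.

\begin{example}\label{bounded-ex}
Let $\lambda := \beth_\omega^+$ and suppose that $2^{\beth_\omega} > \lambda$, which is consistent relative to large cardinals \cite{Mag}. Since $\beth_\omega$ is almost $\aleph_1$-closed, $\SCH_{\aleph_1,\lambda}$ holds. Let $\K$ consist of the structures partitioned by predicates $P_n$, $n < \omega$, and $Q$, and equipped with:
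\begin{enumerate}
\item Countably many constants enumerating $P_0$.
\item A binary relation $E$ and a binary function $d$ such that, for distinct $x, y \in P_{n+1}$, the element $d(x,y)$ lies in $P_n$ and is $E$-related to exactly one of $x$ and $y$.
\item A bijection $\prod_{n < \omega} P_n \to Q$, along with the coordinates of its inverse.
\end{enumerate}
Outside their intended domains, the functions return their first argument. The class is closed under substructures and $\aleph_1$-directed unions, so, ordered by substructure, it is an $\aleph_1$-AEC admitting intersections, with $\LS(\K) = 2^{\aleph_0}$.

Taking $P_0$ infinite and each $P_{n+1}$ a copy of the power set of $P_n$ gives a model of cardinality $\prod_{n<\omega} \beth_n = 2^{\beth_\omega} \ge \lambda^+$. On the other hand, every model satisfies $|P_n| \le \beth_n$ and is the closure of $\bigcup_{n<\omega} P_n$. By Lemma \ref{gen}, every model has internal size at most $\beth_\omega < \lambda$.
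\end{example}

\begin{thebibliography}{BGLRV16}

\bibitem[AR94]{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Series, vol.~189, Cambridge University Press, 1994.

\bibitem[BGLRV16]{BGLRV}
W.~Boney, R.~Grossberg, M.~Lieberman, J.~Rosick\'y, and S.~Vasey, \emph{$\mu$-abstract elementary classes and other generalizations}, J. Pure Appl. Algebra \textbf{220} (2016), 3048--3066. arXiv:1509.07377.

\bibitem[BR12]{BR}
T.~Beke and J.~Rosick\'y, \emph{Abstract elementary classes and accessible categories}, Ann. Pure Appl. Logic \textbf{163} (2012), 2008--2017. arXiv:1005.2910.

\bibitem[Lie11]{Lie}
M.~Lieberman, \emph{Category-theoretic aspects of abstract elementary classes}, Ann. Pure Appl. Logic \textbf{162} (2011), 903--915.

\bibitem[LRV19]{LRV}
M.~Lieberman, J.~Rosick\'y, and S.~Vasey, \emph{Internal sizes in $\mu$-abstract elementary classes}, J. Pure Appl. Algebra \textbf{223} (2019), 4560--4582. arXiv:1708.06782.

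\bibitem[LRV20]{LRV2}
M.~Lieberman, J.~Rosick\'y, and S.~Vasey, \emph{Sizes and filtrations in accessible categories}, Israel J. Math. \textbf{238} (2020), 243--278. arXiv:1902.06777.

\bibitem[Mag77]{Mag}
M.~Magidor, \emph{On the singular cardinals problem I}, Israel J. Math. \textbf{28} (1977), 1--31.

\end{thebibliography}

\end{document}
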